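\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}{Claim}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{lip}

\title[On ergodic optimization for interval maps]{On ergodic optimization for interval maps with nonzero Lyapunov exponents}
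\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $C^{1+\alpha}$ interval map, a generic Lipschitz function is maximized either by a periodic orbit or only by measures with zero Lyapunov exponent. In particular, typically periodic optimization holds for all Collet--Eckmann S-unimodal maps. For tent maps, we show that it fails on an uncountable set of slopes of packing dimension zero.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

\subsection{Backgrounds}
Consider a continuous self-map $T$ of a compact metric space $X$, and write $\cM_T$ for its set of invariant Borel probability measures. For continuous $\phi:X\to\R$, put
\[
\beta(\phi):=\max_{\mu\in\cM_T}\int\phi\dif\mu .
\]
A measure realizing this maximum is a {\bf maximizing measure} of $\phi$. When it is carried by a periodic orbit $\cO$, we say that $\cO$ {\bf maximizes} $\phi$. The {\bf typically periodic optimization} ({\bf TPO}) conjecture, which goes back to Hunt and Ott \cite{HO96} and to Yuan and Hunt \cite{YH99}, predicts that this is the usual situation for chaotic systems and regular functions; see the survey \cite{Jen19}. Its topological version for Lipschitz functions was proved by Contreras \cite{Con16} for open expanding maps, and by Huang et al.\ \cite{HLMXZ19} for uniformly hyperbolic systems.

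Beyond uniform hyperbolicity, TPO is known for expanding Thurston maps \cite{LZ25}, for almost every beta-transformation \cite{HHJL25}, and for many shift spaces \cite{HJXZ26a}. On the other hand, Huang, Jenkinson, Xu and Zhang \cite{HJXZ26b} recently found beta-transformations for which it fails. For smooth interval maps, Hao, Huang, Jenkinson and Li \cite{HHJL26} proved a joint version, in which the map is perturbed together with the function. Their proof replaces the map by a hyperbolic one, so it does not address a given non-hyperbolic map.

The work closest to ours is that of B.~Gao and R.~Gao \cite{GG24}. They proved TPO for piecewise expanding unimodal maps and for Collet--Eckmann S-unimodal maps, under an additional assumption on the $\omega$-limit set of the turning point $c$ (see Theorem~\ref{thm:GG}). They left open whether this assumption is needed. We show that the answer is different for the two classes. For Collet--Eckmann maps the assumption can be dropped, as a consequence of a theorem on arbitrary $C^{1+\alpha}$ interval maps. For piecewise expanding maps it can be weakened, but it cannot be dropped.

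\subsection{Statement of results}
From now on $X\subset\R$ is a non-degenerate compact interval, and $Lip(X)$ is the Banach space of Lipschitz functions on $X$. We call $\phi\in Lip(X)$ {\bf locked} if there is a periodic orbit whose invariant measure is the only maximizing measure of every function in some neighborhood of $\phi$. As in \cite{GG24}, {\bf Lipschitz TPO holds} for $T$ if the open set of locked functions is dense. For a $C^1$ map $T$, the {\bf Lyapunov exponent} of $\mu\in\cM_T$ is
\[
\chi(\mu):=\int\log|T'|\dif\mu\in[-\infty,+\infty).
\]
Our main theorem says that zero exponents are the only possible obstruction to TPO.

\begin{thm}\label{thm:main}
Let $T:X\to X$ be $C^{1+\alpha}$ for some $\alpha>0$. Then every $\phi$ in some residual subset of $Lip(X)$ satisfies one of the following:
\begin{itemize}
\item $\phi$ is locked;
\item every ergodic maximizing measure of $\phi$ is non-atomic and has zero Lyapunov exponent.
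\end{itemize}
\end{thm}

The terminology in the next two statements is recalled in \S~\ref{sse:unimodal}.

\begin{thm}\label{thm:CE}
Lipschitz TPO holds for each of the following maps:
\begin{itemize}
\item[(1)] any $C^{1+\alpha}$ interval map that has no non-atomic ergodic measure with zero Lyapunov exponent;
\item[(2)] any $C^{1+\alpha}$ interval map with the exponential shrinking property;
\item[(3)] any S-unimodal map satisfying the Collet--Eckmann condition.
\end{itemize}
\end{thm}

\begin{rmk} A few comments are in order.
\begin{itemize}
\item Assertion (3) is the smooth case of \cite[Theorem~1.1]{GG24} with the assumption on $\omega(c)$ removed.
\item Theorem~\ref{thm:main} imposes no condition on the number or the order of the critical points, on the periodic orbits, or on transitivity. Assertion (2) covers, for instance, the topologically exact $C^3$ multimodal maps with non-flat critical points and only hyperbolic repelling cycles that satisfy the topological Collet--Eckmann condition; see \cite{RL20}.
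\item By Ruelle's inequality \cite{Rue78}, Theorem~\ref{thm:main} implies that for every $C^{1+\alpha}$ interval map, all maximizing measures of a generic Lipschitz function have zero entropy.
\item We do not decide here for which smooth maps the second alternative of Theorem~\ref{thm:main} occurs on a non-meagre set.
\end{itemize}
\end{rmk}

For piecewise expanding maps, we add two necessary conditions for the failure of TPO to those found in \cite{GG24}.

\begin{thm}\label{thm:PE}
Let $T$ be a piecewise expanding unimodal map for which Lipschitz TPO fails. Then $c\in\omega(c)$, the set $\omega(c)$ carries a unique invariant probability measure $\mu$, this measure is non-atomic, and
\[
h_\mu(T)=0,\qquad \int\log|x-c|\dif\mu(x)=-\infty .
\]
\end{thm}

Such maps exist, even in the tent family
\[
T_s(x)=1-s|x|,\qquad |x|\le\frac1{s-1},\qquad s\in(1,2].
\]

\begin{thm}\label{thm:tent}
The following hold.
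\begin{itemize}
\item[(1)] For uncountably many $s$, there is a non-atomic $T_s$-invariant measure which is the only maximizing measure of every function in a non-empty open set of Lipschitz functions. In particular, Lipschitz TPO fails for these $T_s$.
\item[(2)] The set of all $s\in(1,2]$ for which Lipschitz TPO fails has packing dimension zero, and hence Hausdorff dimension zero.
\end{itemize}
\end{thm}

\begin{rmk}
In \cite[Theorem~1.2]{GG24} the set in (2) was shown to have Lebesgue measure zero. Theorem~\ref{thm:tent} is a counterpart for continuous maps of results of \cite{HJXZ26b} on beta-transformations, and the mechanism behind (1) is the one found there.
\end{rmk}

\subsection{Comments on the proof}
The argument of \cite{GG24} confines the maximizing measures to a uniformly expanding subsystem and applies Contreras' theorem there. This is impossible when the turning point lies in the support of a maximizing measure. Our proof of Theorem~\ref{thm:main} uses neither Contreras' theorem nor sub-actions. It needs only a closing property in the style of Katok \cite{Kat80}, valid at most times along a typical orbit.

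A Baire argument, in the spirit of the countable families of \cite{HJXZ26a}, makes the closing constants uniform on a ball of functions. We then add a strictly convex functional to the maximization problem, as in smooth variational principles \cite{BP87}. This produces a function in the ball whose maximizing measure $\nu$ beats every other measure by a quadratic amount. An orbit of period $n$ gives each interval a mass in $\frac1n\Z$. Its deficit therefore controls a quantity $N(n)$, which measures how far $n\nu$ is from being integer valued. Conversely, if $N(q)$ is small, the closing property yields a nearly maximizing orbit of period $n\le 3q/2$. Together these give $N(n)\le N(q)/3$. Since $N$ is subadditive, an argument with best approximations shows that this is impossible for a non-atomic $\nu$.

The last step is reminiscent of the shortening of periodic orbits in \cite{HLMXZ19}. Comparisons between the frequencies of competing orbits also appear, for expanding systems, in the works on prevalence \cite{GSZ25,HKL26}.

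\subsection{Conventions and notations}
\begin{itemize}
\item $\lip(\phi)$ is the least Lipschitz constant of $\phi$, and $\cS_n\phi:=\sum_{k=0}^{n-1}\phi\circ T^k$.
\item $|J|$ is the length of an interval $J$, and $\|t\|:=\dist(t,\Z)$ for $t\in\R$.
\item Measures on $X$ are regarded as measures on $\R$, and spaces of measures carry the weak-* topology.
\item $\widehat X$ is the space of two-sided orbits $\hat x=(x_j)_{j\in\Z}$ in $X$, where $Tx_j=x_{j+1}$. The shift on $\widehat X$ is $\widehat T$. Each $\mu\in\cM_T$ has a unique $\widehat T$-invariant lift $\hat\mu$, which is ergodic if $\mu$ is.
\end{itemize}

Known results are collected in \S~\ref{se:pre}. Theorems~\ref{thm:main}--\ref{thm:PE} are proved in \S~\ref{se:proof}, and Theorem~\ref{thm:tent} in \S~\ref{se:tent}. The appendices contain proofs of two standard lemmas.

\section{Preliminaries}\label{se:pre}

\subsection{On maximizing measures}
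Let $T:X\to X$ be continuous, and let $\cP_T$ be the set of $\phi\in Lip(X)$ that are maximized by some periodic orbit. Almost every ergodic component of a maximizing measure is maximizing. By Poincar\'e recurrence, every atom of an invariant measure is a periodic point. Hence the maximizing measures of a function outside $\cP_T$ have no atoms. Also, if $\phi_k\to\phi$ uniformly and $\nu_k\to\nu$, where $\nu_k$ maximizes $\phi_k$, then $\nu$ maximizes $\phi$.

A proof of the next lemma can be found in \cite[Appendix~A]{GG24}.

\begin{lem}[\cite{YH99,BZ15}]\label{lem:lock}
If a periodic orbit $\cO$ maximizes $\phi\in Lip(X)$, then $\phi-\ve\dist(\cdot,\cO)$ is locked for every $\ve>0$.
\end{lem}

We shall also use Kac's formula. Let $m$ be an ergodic invariant probability measure of a map $S$, let $m(A)>0$, and let $r$ be the first return time to $A$. Then for integrable $f$,
\begin{equation}\label{eq:Kac}
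\int_A\sum_{k=0}^{r(z)-1}f(S^kz)\dif m(z)=\int f\dif m .
\end{equation}

\subsection{On unimodal maps}\label{sse:unimodal}
We use the definitions of \cite[\S~2.3]{GG24}. A continuous, non-monotone map $T:X\to X$ with $T(\partial X)\subset\partial X$ is {\bf unimodal} if it is strictly monotone on each side of an interior point $c$. Each of its two branches then maps onto $TX$, an interval bounded by $Tc$ and a point of $\partial X$.

A unimodal map is {\bf piecewise expanding} if it is Lipschitz and there are $C_0>0$ and $\lambda_0>1$ such that $|T^nJ|\ge C_0\lambda_0^n|J|$ whenever $T^n$ is monotone on the interval $J$. It is {\bf S-unimodal} if it is $C^2$, the point $c$ is non-flat, $|T'|^{-1/2}$ is convex on each side of $c$, and the left endpoint of $X$ is fixed with derivative larger than $1$. The {\bf Collet--Eckmann condition} means that $\liminf_n\frac1n\log|(T^n)'(Tc)|>0$.

An interval map has the {\bf exponential shrinking property} if there are $\ve_0>0$ and $\lambda\in(0,1)$ such that, for every interval $I\subset X$ with $|I|\le\ve_0$ and every $n\ge1$, all components of $T^{-n}I$ have length at most $\lambda^n$. The following is recorded in \cite[Lemma~2.8]{GG24}.

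\begin{lem}[\cite{NP98,NS98}]\label{lem:shrink}
Every Collet--Eckmann S-unimodal map has the exponential shrinking property.
\end{lem}

The next result is \cite[Theorem~1.1]{GG24}. We use it only for Theorem~\ref{thm:PE} and, through that theorem, for Theorem~\ref{thm:tent}(2).

\begin{thm}[\cite{GG24}]\label{thm:GG}
Lipschitz TPO holds for a piecewise expanding unimodal map, and for a Collet--Eckmann S-unimodal map, provided that $c\notin\omega(c)$, or $\omega(c)$ contains a periodic orbit, or $T|_{\omega(c)}$ is not uniquely ergodic.
\end{thm}

\subsection{On Lyapunov exponents and inverse branches}
Fix a continuous extension of $T$ to $\R$. When $T$ is $C^1$, we take the $C^1$ extension that is affine on each side of $X$.

For $k\ge2$, let $R_k$ be the set of $\hat x\in\widehat X$ with the following property. The interval $U=[x_0-\frac1k,x_0+\frac1k]$ lies in $X$, and there are maps $g_j:U\to\R$, with $g_0=\mathrm{id}$, such that
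\[
g_j(x_0)=x_{-j},\qquad T\circ g_j=g_{j-1},\qquad \lip(g_j)\le k(1-1/k)^j\qquad(j\ge1).
\]
The sets $R_k$ increase with $k$, and they are closed by the Arzel\`a--Ascoli theorem. Points of $\bigcup_kR_k$ are called {\bf regular}. In other words, $\hat x$ is regular if the inverse branches along $\hat x$ exist on a fixed neighborhood of $x_0$ and contract exponentially.

The two lemmas below are known in closely related settings; see \cite{Prz93,RL20} for the first and \cite{Led81} for the second. We prove them in the appendices, in the generality that we need.

\begin{lem}\label{lem:exponent}
Let $T:X\to X$ be $C^1$ and let $\mu\in\cM_T$ be ergodic. If $\mu$ is non-atomic, then $\chi(\mu)\ge0$. If $T$ has the exponential shrinking property, then $\chi(\mu)>0$.
\end{lem}

\begin{lem}\label{lem:Pesin}
Let $T:X\to X$ be $C^{1+\alpha}$ and let $\mu\in\cM_T$ be ergodic and non-atomic, with $\chi(\mu)>0$. Then $\hat\mu$-a.e.\ point is regular.
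\end{lem}

\section{Proof of the main results}\label{se:proof}

In \S~\ref{sse:closable} we formulate a criterion for TPO that applies to every continuous interval map. Its proof is completed in \S~\ref{sse:key}, and it is applied in \S~\ref{sse:smooth} and \S~\ref{sse:PE}.

\subsection{Closable measures}\label{sse:closable}
Let $T:X\to X$ be continuous and let $C\ge1$ be an integer. We say that $(x,n)$ is {\bf $C$-closable} if either $|T^nx-x|\ge1/C$, or there is $y\in X$ with
\begin{equation}\label{eq:closing}
T^ny=y,\qquad \sum_{k=0}^{n-1}|T^kx-T^ky|\le C|T^nx-x| .
\end{equation}
For fixed $n$ and $C$, this is a closed condition on $x$.

We now mark times along an orbit, so that every segment between two marked times is $C$-closable. Let $Z_C$ be the set of $(x,w)\in X\times\{0,1\}^{\Z_{\ge0}}$ such that $(T^ix,j-i)$ is $C$-closable whenever $i<j$ and $w_i=w_j=1$. This set is compact, and it is mapped into itself by $\widetilde T(x,w):=(Tx,\sigma w)$, where $\sigma$ is the shift. Write $\pi(x,w):=x$ and $G:=\{(x,w)\in Z_C:w_0=1\}$.

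\begin{defn}
Let $\cM^C$ be the set of measures $\pi_*m$, where $m$ is a $\widetilde T$-invariant probability measure on $Z_C$ with $m(G)\ge19/20$. A measure is {\bf closable} if it belongs to $\cM^C$ for some $C$.
\end{defn}

Since $G$ is open and closed in $Z_C$, the set $\cM^C$ is a compact subset of $\cM_T$.

\begin{thm}\label{thm:criterion}
Let $T:X\to X$ be continuous. There is a residual set $\cG\subset Lip(X)$ such that each $\phi\in\cG$ either is locked, or lies outside $\cP_T$ and has no closable maximizing measure. In particular, if all non-atomic ergodic measures are closable, then Lipschitz TPO holds.
\end{thm}

The main step is the following.

\begin{prop}\label{prop:key}
Let $\phi_0\in Lip(X)$, $\ve>0$ and $\cB:=\{\phi\in Lip(X):\lip(\phi-\phi_0)\le\ve\}$. Suppose that, for some fixed $C$, every $\phi\in\cB$ has a maximizing measure in $\cM^C$. Then $\cB\cap\cP_T\ne\emptyset$.
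\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\cL$ be the set of locked functions and let $\cU:=Lip(X)\setminus\overline{\cP_T}$. By Lemma~\ref{lem:lock}, $\overline{\cL}=\overline{\cP_T}$, so the open set $\cL\cup\cU$ is dense.

Let $\cA_C$ be the set of functions having a maximizing measure in $\cM^C$. It is closed, because $\cM^C$ is compact. Both $\cA_C$ and $\cP_T$ are invariant under adding constants, so Proposition~\ref{prop:key} shows that $\cA_C\cap\cU$ has empty interior. Hence
\[
\cG:=\cL\cup\Big(\cU\setminus\bigcup_{C\ge1}\cA_C\Big)
\]
is residual, and it has the stated property.

Every function in $\cU$ has a non-atomic ergodic maximizing measure. If all such measures are closable, then $\cG=\cL$, and $\cL$ is dense by Baire's theorem.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sse:key}
Assume that $\cB\cap\cP_T=\emptyset$. Then no maximizing measure of a function in $\cB$ has an atom. Put
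\[
L:=\lip(\phi_0)+\ve,\qquad \kappa:=\frac{\ve}{10^6\,CL}.
\]
We shall reach a contradiction through four claims.

\begin{clm}\label{clm:small}
There is $\ell>0$ such that $\nu(J)\le\kappa/2$ whenever $\nu$ maximizes some function in $\cB$ and $J$ is an interval with $|J|\le\ell$.
\end{clm}

\begin{proof}
Otherwise there are $\phi_k\in\cB$, maximizing measures $\nu_k$ of $\phi_k$, and intervals $J_k$ with $|J_k|\to0$ and $\nu_k(J_k)>\kappa/2$. After adding constants to the $\phi_k$ and passing to a subsequence, we may assume that $\phi_k$ converges uniformly to some $\phi\in\cB$, that $\nu_k\to\nu$, and that $J_k$ converges to a point $z$. Then $\nu$ maximizes $\phi$ and $\nu(\{z\})\ge\kappa/2$, which is impossible.
\end{proof}

Fix this $\ell$, and let $\Delta:=\{(x,y)\in\R^2:0<y-x<\ell\}$. Define a convex function $\Theta$ on $[0,\infty)$ and a functional $\Phi$ on $\cM_T$ by
\[
\Theta(t):=\int_0^t\min\{u/\kappa,1\}\dif u,\qquad
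\Phi(\xi):=\frac1\ell\iint_\Delta\Theta\big(\xi(x,y]\big)\dif x\dif y .
\]
The integrand is bounded and vanishes outside a fixed bounded set. If $\xi_k\to\xi$, then $\xi_k(x,y]\to\xi(x,y]$ for almost every $(x,y)$. So $\Phi$ is continuous, and we may choose $\nu\in\cM_T$ at which
\begin{equation}\label{eq:variational}
\xi\longmapsto\int\phi_0\dif\xi+\ve\Phi(\xi)
\end{equation}
attains its maximum. For $n\in\Z$, define
\[
N(n):=\left(\frac1\ell\iint_\Delta\big\|n\,\nu(x,y]\big\|^2\dif x\dif y\right)^{1/2}.
\]
The function $N$ is bounded. The triangle inequalities for $\|\cdot\|$ and in $L^2$ give
\begin{equation}\label{eq:subadd}
N(n-n')\le N(n)+N(n').
\end{equation}

\begin{clm}\label{clm:quadratic}
There is $\phi\in\cB$ whose only maximizing measure is $\nu$, and such that
\begin{equation}\label{eq:lower}
n\beta(\phi)-\cS_n\phi(z)\ge\frac{\ve N(n)^2}{2\kappa n}
\qquad\text{whenever $n\ge1/\kappa$ and $T^nz=z$.}
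\end{equation}
\end{clm}

\begin{proof}
Let
\[
\psi(z):=\frac1\ell\iint_\Delta\one_{(x,y]}(z)\,\Theta'\big(\nu(x,y]\big)\dif x\dif y .
\]
For $z<z'$, the set of $(x,y)\in\Delta$ for which $(x,y]$ contains $z'$ but not $z$ has area at most $\ell(z'-z)$. The same is true with $z$ and $z'$ exchanged. Since $0\le\Theta'\le1$, the number $\psi(z')-\psi(z)$ is a difference of two numbers in $[0,z'-z]$. Thus $\lip(\psi)\le1$, and $\phi:=\phi_0+\ve\psi$ belongs to $\cB$.

Write $D(t,p):=\Theta(t)-\Theta(p)-\Theta'(p)(t-p)\ge0$. By the choice of $\nu$ and Fubini's theorem, every $\xi\in\cM_T$ satisfies
\begin{align*}
\int\phi\dif\nu-\int\phi\dif\xi
&\ge\ve\Big(\Phi(\xi)-\Phi(\nu)-\int\psi\dif\xi+\int\psi\dif\nu\Big)\\
&=\frac\ve\ell\iint_\Delta D\big(\xi(x,y],\nu(x,y]\big)\dif x\dif y\ \ge\ 0 .
\end{align*}
So $\nu$ maximizes $\phi$, and Claim~\ref{clm:small} gives $\nu(x,y]\le\kappa/2$ on $\Delta$.

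For $0\le p\le\kappa/2$, we have $D(t,p)=(t-p)^2/(2\kappa)$ if $t\le\kappa$, and $D(t,p)\ge D(\kappa,p)$ if $t\ge\kappa$. It follows that
\begin{equation}\label{eq:quadratic}
\beta(\phi)-\int\phi\dif\xi\ge\frac{\ve}{2\kappa\ell}\iint_\Delta
\min\Big\{\big|\xi(x,y]-\nu(x,y]\big|,\frac\kappa2\Big\}^2\dif x\dif y .
\end{equation}
If $\xi$ is maximizing, then $\xi(x,y]=\nu(x,y]$ almost everywhere on $\Delta$. By right continuity this holds everywhere on $\Delta$, so $\xi=\nu$.

Finally, let $T^nz=z$ with $n\ge1/\kappa$, and take $\xi=\frac1n\sum_{k<n}\delta_{T^kz}$. Then $n\xi(x,y]\in\Z$ and $1/(2n)\le\kappa/2$. So the minimum in \eqref{eq:quadratic} is at least $\|n\nu(x,y]\|/n$, which proves \eqref{eq:lower}.
\end{proof}

Fix this $\phi$. By Claim~\ref{clm:quadratic}, $\nu$ is ergodic and non-atomic. The continuous function $(x,y)\mapsto\nu(x,y]$ on the connected set $\Delta$ therefore takes all sufficiently small positive values, and hence
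\begin{equation}\label{eq:positive}
N(n)>0\qquad\text{for all }n\ge1 .
\end{equation}
By hypothesis, $\nu=\pi_*m$ for an invariant measure $m$ on $Z_C$ with $m(G)\ge19/20$. Almost every ergodic component of $m$ projects to $\nu$, so we may assume that $m$ is ergodic.

\begin{clm}\label{clm:cell}
For every sufficiently large integer $q$, there is an interval $J$ with
\[
m(G\cap\pi^{-1}J)\ge\frac4{5q},\qquad 0<|J|\le\frac{3200\,N(q)^2}{q}.
\]
\end{clm}

\begin{proof}
Cover $X$ by closed intervals $I_1,\dots,I_l$ of length $\ell$ with disjoint interiors, and let $q\ge8l$. Put $F(x):=\nu(-\infty,x]$. By averaging over $I_i$, we can find $x_i\in I_i$ such that $u_i(y):=qF(y)-qF(x_i)$ satisfies
\[
\int_{I_i}\|u_i(y)\|^2\dif y\le\frac1\ell\iint_{I_i\times I_i}\|qF(y)-qF(x)\|^2\dif x\dif y .
\]
By symmetry in $x$ and $y$, the sum of the right-hand sides over $i$ is at most $2N(q)^2$.

The function $u_i$ is continuous and non-decreasing. Its image $u_i(I_i)$ has length $q\nu(I_i)$, so it contains at least $q\nu(I_i)-2$ intervals $[j,j+1]$ with $j\in\Z$. For each such $j$, consider
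\[
J_{i,j}:=\Big\{y\in I_i:\ j+\frac1{20}\le u_i(y)\le j+\frac{19}{20}\Big\}.
\]
These intervals are pairwise disjoint, and there are at least $q-2l\ge3q/4$ of them. Each has $\nu$-measure $9/(10q)$. Since $\|u_i\|\ge1/20$ on $J_{i,j}$, their total length is at most $800N(q)^2$.

If $m(G\cap\pi^{-1}J_{i,j})<4/(5q)$, then $m(\pi^{-1}J_{i,j}\setminus G)>1/(10q)$. As $m(G)\ge19/20$, this happens for at most $q/2$ of the intervals. At least $q/4$ intervals remain, and the shortest of them is as required.
\end{proof}

\begin{clm}\label{clm:improve}
There are $q_0\ge2$ and integers $n(q)$, for $q\ge q_0$, such that
\[
1\le n(q)\le\frac{3q}2,\qquad N(n(q))\le\frac{N(q)}3,\qquad \lim_{q\to\infty}n(q)=\infty .
\]
\end{clm}

\begin{proof}
Take $J$ from Claim~\ref{clm:cell}. Since $N$ is bounded, $|J|\to0$ as $q\to\infty$, so we may assume that $|J|<1/C$. Let $r$ be the first return time of $\widetilde T$ to $A:=G\cap\pi^{-1}J$.

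Consider a point $(x,w)\in A$ with finite return time $r$. Then $w_0=w_r=1$ and $x,T^rx\in J$. So there is $y$ satisfying \eqref{eq:closing} with $n=r$. Since $\lip(\phi)\le L$, we get
\begin{equation}\label{eq:Y}
0\le r\beta(\phi)-\cS_r\phi(y)\le V(x,w):=r\beta(\phi)-\cS_r\phi(x)+CL|J| .
\end{equation}
Apply \eqref{eq:Kac} to the constant function $1$ and to $\beta(\phi)-\phi\circ\pi$, whose integral is zero. With respect to the normalized restriction of $m$ to $A$, the mean of $r$ is then at most $5q/4$, and the mean of $V$ equals $CL|J|$. Both functions are non-negative. By Markov's inequality, the events $r>3q/2$ and $V>10CL|J|$ have probabilities at most $5/6$ and $1/10$.

We can therefore choose a point of $A$ in neither event. By \eqref{eq:Y}, this gives $n=n(q)\le3q/2$ and $y$ with
\begin{equation}\label{eq:upper}
T^ny=y,\qquad n\beta(\phi)-\cS_n\phi(y)\le10CL|J| .
\end{equation}
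For each fixed $n$, the function $n\beta(\phi)-\cS_n\phi$ is positive on the compact set of fixed points of $T^n$, because $\phi\notin\cP_T$. Since $|J|\to0$, \eqref{eq:upper} forces $n(q)\to\infty$. In particular $n(q)\ge1/\kappa$ for large $q$. Combining \eqref{eq:lower}, \eqref{eq:upper} and Claim~\ref{clm:cell}, we obtain
\[
N(n)^2\le\frac{20\kappa CL}{\ve}\,n|J|
\le\frac{20}{10^6}\cdot\frac32\cdot3200\,N(q)^2\le\frac{N(q)^2}9 .\qedhere
\]
\end{proof}

We can now finish the proof. Claim~\ref{clm:improve} gives $\liminf_qN(q)\le\frac13\liminf_qN(q)$, so this finite limit inferior is zero. By \eqref{eq:positive},
\[
\eta:=\min_{1\le n<q_0}N(n)>0 .
\]
Let $q$ be the least positive integer with $N(q)<\eta/2$. Then $q\ge q_0$, and
\begin{equation}\label{eq:record}
N(k)>N(q)\qquad\text{for }1\le k<q .
\end{equation}
Since $N(n(q))<N(q)$, we must have $n(q)>q$. So $q':=n(q)-q$ lies in $[1,q/2]$, and by \eqref{eq:subadd},
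\[
N(q')\le\tfrac43N(q)<\eta .
\]
Hence $q'\ge q_0$, and Claim~\ref{clm:improve} applies to $q'$. It yields
\[
1\le n(q')\le\tfrac34q,\qquad N(n(q'))\le\tfrac49N(q),
\]
which contradicts \eqref{eq:record}. Proposition~\ref{prop:key} is proved. \qed

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:CE}}\label{sse:smooth}
The link between inverse branches and closing is given by the next lemma.

\begin{lem}\label{lem:closable}
Let $T:X\to X$ be continuous and let $\mu\in\cM_T$ be ergodic and non-atomic. If $\hat\mu$-a.e.\ point is regular, then $\mu$ is closable.
\end{lem}

\begin{proof}
Choose $k$ with $\hat\mu(R_k)>19/20$, and then $n_0$ with $k(1-1/k)^{n_0}\le1/2$. Periodic points form a $\mu$-null set. So for some $0<\delta<1/(2k)$, the set
\[
P:=\{\hat x\in R_k:|x_{-n}-x_0|\ge\delta\text{ for }1\le n<n_0\}
\]
has measure at least $19/20$.

Let $\hat x\in P$ and $n\ge1$ satisfy $d:=|x_{-n}-x_0|<\delta$. Then $n\ge n_0$, so $\lip(g_n)\le1/2$. Hence $g_n$ maps $[x_0-2d,x_0+2d]\subset X$ into itself, and it has a fixed point $y$ there. We have $T^iy=g_{n-i}(y)$ for $0\le i\le n$. Therefore $T^ny=y$, and
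\[
\sum_{i=0}^{n-1}|T^iy-T^ix_{-n}|\le2d\sum_{j=1}^{n}\lip(g_j)\le2k^2d .
\]
Thus, if $C\ge\max\{2k^2,1/\delta\}$, then $(x_{-n},n)$ is $C$-closable for all $\hat x\in P$ and all $n\ge1$.

It follows that the equivariant map $\hat x\mapsto\big(x_0,(\one_P(\widehat T^j\hat x))_{j\ge0}\big)$ takes values in $Z_C$. The image $m$ of $\hat\mu$ satisfies $\pi_*m=\mu$ and $m(G)=\hat\mu(P)\ge19/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cG$ from Theorem~\ref{thm:criterion}. Suppose that $\phi\in\cG$ is not locked, and let $\mu$ be an ergodic maximizing measure of $\phi$. Then $\mu$ is non-atomic and not closable. Lemmas~\ref{lem:Pesin} and~\ref{lem:closable} give $\chi(\mu)\le0$, and Lemma~\ref{lem:exponent} gives $\chi(\mu)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CE}]
In case (1), the second alternative of Theorem~\ref{thm:main} cannot occur, so locked functions are residual and hence dense. Case (2) reduces to (1) by Lemma~\ref{lem:exponent}. Case (3) reduces to (2) by Lemma~\ref{lem:shrink}.
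\end{proof}

\subsection{Proof of Theorem~\ref{thm:PE}}\label{sse:PE}
The use of entropy in the next lemma goes back to Hofbauer \cite{Hof79}.

\begin{lem}\label{lem:PE}
Let $T$ be a piecewise expanding unimodal map and let $\mu\in\cM_T$ be ergodic and non-atomic. Each of the following conditions implies that $\mu$ is closable:
\[
\text{\rm(a)}\ \mu(\omega(c))=0;\qquad
\text{\rm(b)}\ \int\log|x-c|\dif\mu>-\infty;\qquad
\text{\rm(c)}\ h_\mu(T)>0 .
\]
\end{lem}

\begin{proof}
For $\hat\mu$-a.e.\ $\hat x$, no coordinate belongs to $\partial X$ or to the forward orbit of $c$. For such $\hat x$ and $k\ge1$, let $J_k$ be the closure of the component of $X\setminus\bigcup_{j<k}T^{-j}c$ that contains $x_{-k}$. The map $T^k$ is monotone on $J_k$, and its inverse has Lipschitz constant at most $C_0^{-1}\lambda_0^{-k}$. The image $U_k:=T^kJ_k$ is a neighborhood of $x_0$ whose endpoints lie in $\partial X\cup\{T^jc:j\ge1\}$.

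Moreover, $TJ_{k+1}=J_k\cap TX$. Hence $U_{k+1}\subset U_k$, with equality unless $c\in J_{k+1}$. If $\bigcap_kU_k$ is a neighborhood of $x_0$, then $\hat x$ is regular. By Lemma~\ref{lem:closable}, it suffices to show that this happens almost surely.

{\bf Case (a)}. Almost surely, $x_0$ lies outside the closed set $\partial X\cup\overline{\{T^jc:j\ge1\}}$. This set contains the endpoints of every $U_k$, so the conclusion follows.

{\bf Case (b)}. If $c\in J_k$, then $|x_{-k}-c|\le C_0^{-1}\lambda_0^{-k}|X|$. By (b), the probabilities of these events are summable. By the Borel--Cantelli lemma, the sequence $U_k$ is almost surely eventually constant.

{\bf Case (c)}. Put $h=h_\mu(T)$. The partition of $X$ at $c$ is a generator, since the lengths of its cylinders tend to zero. By the Shannon--McMillan--Breiman theorem for $\widehat T^{-1}$, almost surely $\mu(J_k)\le e^{-hk/2}$ for all large $k$. For each $k$, only two of the possible intervals $J_k$ contain $c$. So the event that both $c\in J_k$ and $\mu(J_k)\le e^{-hk/2}$ has probability at most $2e^{-hk/2}$. We conclude as in case (b).
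\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PE}]
By Theorem~\ref{thm:GG}, $c\in\omega(c)$, the set $\omega(c)$ contains no periodic orbit, and it carries a unique invariant probability measure $\mu$. By Theorem~\ref{thm:criterion}, some non-atomic ergodic measure is not closable. That measure satisfies none of (a), (b), (c). The failure of (a) and ergodicity show that it equals $\mu$. The failure of (b) and (c) gives the remaining assertions.
\end{proof}

\section{On tent maps}\label{se:tent}

In this section $T=T_s$, $c=0$ and $Y:=[1-s,1]$. We have $TY=Y$, and every orbit that starts in the interior of $X$ enters $Y$. So the only ergodic measure not carried by $Y$ is the Dirac mass at the left endpoint of $X$.

\subsection{Proof of Theorem~\ref{thm:tent}(1)}
We follow the strategy that \cite{HJXZ26b} introduced for Sturmian beta-shifts. We find a measure that extremizes a frequency, and we show that this frequency is the only obstruction to solving the cohomological equation on its support. Here the frequency is the over-rotation number of Blokh and Misiurewicz \cite{BM97}.

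Let $\gamma:=(1+\sqrt5)/2$. For $\sqrt2\le s\le\gamma$, put
\[
p:=\frac1{1+s},\qquad b:=\frac{2-s}s,\qquad d:=-\frac{2(s-1)}{s^2},\qquad e:=1+s-s^2 .
\]
Then $T(\pm p)=p$, $Td=b$, $Tb=s-1$ and $T(s-1)=T(1-s)=e$. For $\sqrt2<s<\gamma$, a direct computation gives
\[
1-s<d<-p<0<e<b<p<s-1<1 .
\]
Consider the intervals $I_0:=[0,b]$, $I_1:=[s-1,1]$ and $I_2:=[1-s,d]$. They satisfy
\[
TI_0=I_1,\qquad TI_1=I_2\cup(d,0)\cup[0,e],\qquad TI_2=[e,b].
\]
Let $H:=I_0\cup I_1\cup I_2$, $W:=I_1\cap T^{-1}(d,0)$ and $E:=H\setminus W$. Then $T$ maps $E$ onto $H$, and $e$ is the only point with two preimages in $E$.

\begin{lem}\label{lem:Sturm}
For uncountably many $s\in(\sqrt2,\gamma)$, the set $E$ carries a non-atomic $T$-invariant probability measure.
\end{lem}

\begin{proof}
Orient $I_0$ and $I_2$ from left to right, and $I_1$ from right to left. Form a circle from their disjoint union by the identifications $b\sim1$, $s-1\sim1-s$ and $d\sim0$. Define $f_s$ on this circle by $f_s=T$ on $E$ and $f_s(W)=\{0\}$. The formulas above show that $f_s$ is well defined, continuous, non-decreasing and of degree one. After the circle is rescaled to unit length, $f_s$ depends continuously on $s\in[\sqrt2,\gamma]$. Hence so does its rotation number (see \cite[\S~3.7]{ALM00}).

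For $s=\sqrt2$, the arc $I_2$ is a point and $0$ has period two, so the rotation number is $1/2$. For $s=\gamma$, we have $e=0$, and the orbit $0,1,1-s$ visits the initial points of the three arcs in cyclic order. So the rotation number is $1/3$. Every irrational number in $(1/3,1/2)$ is therefore the rotation number of some $f_s$.

Such a map has no periodic point, so its invariant probability measures have no atoms. They give zero mass to the gluing points, and to $W$, whose image is a point. Any one of them defines the required measure on $E$.
\end{proof}

Fix such a slope $s$ and such a measure $\mu$. The point $p':=(1+p)/s$ belongs to $W$. Split $Y$ into
\[
P_1:=[1-s,-p),\quad P_2:=[-p,p],\quad P_3:=(p',1],\quad P_4:=(p,p'] .
\]
Each $P_i$ contains exactly one of the four components of $E$, which we call $E_i$. The points $\pm p$ and $p'$ are not in $E$.

Let $\cM_*$ be the set of invariant probability measures on $Y$ that give no mass to $\{\pm p\}$. Within $Y$ we have $T^{-1}P_1=P_3$ and $T^{-1}(p,1]=(-p,p)$. Hence every $\nu\in\cM_*$ satisfies
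\begin{equation}\label{eq:masses}
\nu(P_1)=\nu(P_3)=1-2\nu(P_2),\qquad \nu(P_4)=3\nu(P_2)-1 .
\end{equation}
Put $\rho:=\mu(P_2)$. Then $\mu(I_0)=\mu(I_1)=\rho\le1/2$ and $\mu(I_2)=1-2\rho$.

\begin{lem}\label{lem:rotation}
Every $\nu\in\cM_*$ satisfies $\nu(P_2)\ge\rho$.
\end{lem}

\begin{proof}
Let $F(x):=\mu(-\infty,x]$. Then $F=1-2\rho$ on $[d,0]$, and $F=1-\rho$ on $[b,s-1]$. Since $T^{-1}[Tx,\infty)=[-|x|,|x|]$, the invariance of $\mu$ gives
\[
F(Tx)=1-F(|x|)+F(-|x|).
\]
Define $g:=F+2\rho-\one_{P_2}$ on $[1-s,p]$, and $g:=1+\rho-F$ on $(p,1]$. It suffices to prove that
\begin{equation}\label{eq:rotation}
g(Tx)+\one_{P_2}(Tx)\ge g(x)+\rho\qquad\text{for }x\in Y\setminus\{\pm p\},
\end{equation}
because we can then integrate with respect to $\nu$. There are three cases.
\begin{itemize}
\item If $x<-p$, then $Tx\in P_2$ and $F(|x|)=1-\rho$. The left side of \eqref{eq:rotation} is $F(Tx)+2\rho=F(x)+3\rho=g(x)+\rho$.
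\item If $|x|<p$, then $Tx>p$ and $F(-|x|)=1-2\rho$. The left side is $F(|x|)+3\rho-1\ge g(x)+\rho$.
\item If $x>p$, then $Tx<p$. The left side is $1-F(x)+F(-x)+2\rho\ge g(x)+\rho$.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem:flatten}
There is $K>0$ such that, for all $\psi\in Lip(X)$ and $\nu\in\cM_*$,
\[
\Big|\int\psi\dif\nu-\int\psi\dif\mu\Big|\le K\lip(\psi)\Big(\nu(P_2)-\rho+\int\dist(\cdot,E)\dif\nu\Big).
\]
\end{lem}

\begin{proof}
We may assume that $\lip(\psi)\le1$. The constants $K_i$ below depend only on $s$. We use the series that Bousch \cite{Bou00} introduced for Sturmian measures.

Let $\tau:H\to E$ be the inverse of $T|_E$, with either choice at $e$. It is piecewise affine, with slopes $\pm1/s$. Let $u$ be a primitive of the function that vanishes outside $H$ and equals
\[
\sum_{n\ge1}(\psi\circ\tau^n)'
\]
almost everywhere on $H$. Then $\lip(u)\le1/(s-1)$, and $(u\circ T)'=\psi'+u'$ almost everywhere on $E$. So $\widetilde\psi:=\psi+u-u\circ T$ takes a constant value $k_i$ on each $E_i$. Moreover, $\lip(\widetilde\psi)\le K_1$, and $\widetilde\psi$ has the same integrals as $\psi$ with respect to invariant measures.

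The points $\pm p$ and $p'$ are at positive distance from $E$. Hence $\dist(x,E_i)\le K_2\dist(x,E)$ for $x\in P_i$, and so $|\widetilde\psi-k_i|\le K_1K_2\dist(\cdot,E)$ on $P_i$. By \eqref{eq:masses},
\[
\sum_{i=1}^4k_i\big(\nu(P_i)-\mu(P_i)\big)=(k_2+3k_4-2k_1-2k_3)\big(\nu(P_2)-\rho\big).
\]
The first factor on the right has modulus at most $4K_1|Y|$. The second is non-negative by Lemma~\ref{lem:rotation}. Since $\int\psi\dif\mu=\sum_ik_i\mu(P_i)$, the estimate follows.
\end{proof}

To finish, choose a Lipschitz function $\zeta:X\to[0,1]$ that equals $1$ on $P_2$ and $0$ on $I_1\cup I_2$. Put
\[
\phi_0:=-\zeta-\dist(\cdot,E),\qquad \Gamma(\nu):=\int\phi_0\dif\mu-\int\phi_0\dif\nu .
\]
We have $\int\phi_0\dif\mu=-\rho$. So for $\nu\in\cM_*$,
\[
\Gamma(\nu)\ge\nu(P_2)-\rho+\int\dist(\cdot,E)\dif\nu\ge0 .
\]
The only ergodic measures outside $\cM_*$ are the Dirac masses at $p$ and at the left endpoint of $X$. That endpoint is at distance $\frac1{s-1}-(s-1)>1$ from $E$. So both measures satisfy $\Gamma\ge1-\rho\ge1/2$. After enlarging $K$, Lemma~\ref{lem:flatten} gives
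\[
\Big|\int\psi\dif\nu-\int\psi\dif\mu\Big|\le K\lip(\psi)\,\Gamma(\nu)
\]
for every ergodic $\nu$ and every $\psi\in Lip(X)$. In particular, $\Gamma(\nu)>0$ unless $\nu=\mu$.

If $\lip(\psi)<1/K$, then every ergodic $\nu\ne\mu$ satisfies
\[
\int(\phi_0+\psi)\dif\mu-\int(\phi_0+\psi)\dif\nu\ge\big(1-K\lip(\psi)\big)\Gamma(\nu)>0 .
\]
Thus $\mu$ is the only maximizing measure of $\phi_0+\psi$. \qed

\subsection{Proof of Theorem~\ref{thm:tent}(2)}
Call $s$ {\bf exceptional} if Lipschitz TPO fails for $T_s$. For such $s$, let $\mu$ be the measure given by Theorem~\ref{thm:PE}. The point $0$ is not periodic, so we can define $\sigma_n\in\{\pm1\}$ as the sign of $c_n:=T^n0$ for $n\ge1$. Let $\Sigma$ be the closure of the shift orbit of $(\sigma_n)_{n\ge1}$.

We first check that $\Sigma$ has zero topological entropy. For each $(\xi_n)\in\Sigma$, there is exactly one $x\in\omega(0)$ with $\xi_nT^{n-1}x\ge0$ for all $n\ge1$. Existence follows from compactness, and uniqueness from expansion. This defines a continuous semi-conjugacy, which is one-to-one over the complement of the countable set $\bigcup_{n\ge0}T^{-n}0$. Every invariant measure on $\Sigma$ projects to the non-atomic measure $\mu$, so it is isomorphic to $\mu$ and has zero entropy. The variational principle gives the assertion.

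Next, the signs $\sigma_n$ locate the slope, by the kneading relation of Milnor and Thurston \cite{MT88}. Put $\theta_0:=1$, $\theta_n:=\prod_{j=1}^n(-\sigma_j)$ and $D_n(t):=\sum_{j=0}^n\theta_jt^j$. From $c_{n+1}=1-s\sigma_nc_n$ we get, by induction, $D_n(1/s)=\theta_nc_{n+1}s^{-n}$. Hence
\begin{equation}\label{eq:kneading}
|D_n(1/s)|\le s^{-n}.
\end{equation}

\begin{lem}\label{lem:sublevel}
Given $t_0\in(0,1)$, there are $M,K\ge1$ with the following property. For all large $n$ and every polynomial $D$ with coefficients $\pm1$, the set $\{t\in[0,t_0]:|D(t)|\le t_0^n\}$ is covered by $M$ intervals of length $Kt_0^{n/M}$.
\end{lem}

\begin{proof}
Fix $t_0<R_1<R<1$. We have $|D(0)|=1$, and $|D|\le A:=1/(1-R)$ on $\{|z|\le R\}$. By Jensen's formula, the number of zeros $z_i$ of $D$ in $\{|z|<R_1\}$ is bounded by an integer $M\ge1$ independent of $D$.

Divide $D$ by the Blaschke product of this disc with zeros $z_i$. The quotient $Q$ has no zeros in the disc, and it satisfies $|Q|\le A$ and $|Q(0)|\ge1$. Harnack's inequality for $\log(A/|Q|)$ gives $|Q|\ge a$ on $[0,t_0]$, with $a>0$ independent of $D$. Each Blaschke factor has modulus at least $|t-z_i|/2$ at $t\in[0,t_0]$. So if $|D(t)|\le t_0^n<a$, then $t$ lies within $2(t_0^n/a)^{1/M}$ of some $z_i$.
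\end{proof}

Fix $t_0\in(1/2,1)$ and $\delta>0$. Let $s\ge1/t_0$ be exceptional. Since $\Sigma$ has zero entropy, there are $k\ge1$ and a set $\mathcal W$ of at most $e^{\delta k}$ words of length $k$ such that $(\sigma_n)$ is a concatenation of words from $\mathcal W$.

Fix a pair $(k,\mathcal W)$. For $j\ge1$, it allows at most $e^{\delta kj}$ polynomials $D_{kj}$. By \eqref{eq:kneading} and Lemma~\ref{lem:sublevel}, for large $j$ the corresponding values of $1/s$ are covered by $Me^{\delta kj}$ intervals of length $Kt_0^{kj/M}$. They therefore form a set of upper box dimension at most $\delta M/|\log t_0|$.

There are countably many pairs $(k,\mathcal W)$. So the set of exceptional slopes in $[1/t_0,2]$ has packing dimension at most $\delta M/|\log t_0|$. Letting $\delta\to0$ and then $t_0\to1$ completes the proof. \qed

\appendix

\section{Proof of Lemma~\ref{lem:exponent}}

Let $\theta>\chi(\mu)$. As $\delta$ decreases to $0$, the continuous functions
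\[
f_\delta(x):=\log\max\Big\{\delta,\ \max_{y\in X,\,|y-x|\le\delta}|T'(y)|\Big\}
\]
decrease to $\log|T'|$. So $\int f_\delta\dif\mu<\theta$ for all small $\delta$. Fix such a $\delta$. By the ergodic and recurrence theorems, we can choose a recurrent point $x$, generic for $\mu$, and $A\ge0$ such that $\cS_kf_\delta(x)\le A+k\theta$ for all $k\ge1$. Put
\[
V_n:=\big\{y\in X:|y-x|\le\delta e^{-A-n\max\{\theta,0\}}\big\}.
\]
By induction on $k$ and the mean value theorem,
\begin{equation}\label{eq:track}
|(T^k)'(y)|\le e^{A+k\theta},\qquad |T^ky-T^kx|\le\delta\qquad(y\in V_n,\ 0\le k\le n).
\end{equation}

Suppose that $\chi(\mu)<0$, and take $\theta<0$. Then $V_n=V_0$ for all $n$. By \eqref{eq:track} and recurrence, some iterate of $T$ maps $V_0$ into itself and is a contraction there. So the orbit of $x$ converges to a periodic orbit, and $\mu$ is atomic. This proves the first assertion.

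Suppose now that $T$ has the exponential shrinking property, with constants $\ve_0$ and $\lambda$. Take any $\theta>\max\{\chi(\mu),0\}$, and choose $\delta\le\ve_0/2$. By \eqref{eq:track}, $|T^nV_n|\le\ve_0$. So for large $n$,
\[
\delta e^{-A-n\theta}\le|V_n|\le\lambda^n ,
\]
which gives $\theta\ge-\log\lambda$. Hence $\chi(\mu)\ge-\log\lambda>0$. \qed

\section{Proof of Lemma~\ref{lem:Pesin}}

We may assume that $\alpha\le1$. The extension of $T$ satisfies $|T'(x)-T'(y)|\le K|x-y|^\alpha$ on $\R$ for some $K$. For $\hat x\in\widehat X$, put $t_j:=|T'(x_{-j})|$ and $D_j:=t_1\cdots t_j$, with $D_0:=1$.

The function $\log|T'|$ is $\mu$-integrable, because it is bounded above and $\chi(\mu)>0$. So for $\hat\mu$-a.e.\ $\hat x$, we have $x_0\notin\partial X$, all $t_j$ are positive, and $\frac1j\log D_j\to\chi(\mu)$. The last property implies that $\frac1j\log t_j\to0$. Fix such an $\hat x$. For $\rho>0$, put
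\[
r_j:=\frac{2\rho}{D_j},\qquad \delta_j:=\frac{Kr_j^\alpha}{t_j},\qquad \pi_j:=\prod_{i=1}^j(1-\delta_i),\qquad\pi_0:=1 .
\]
Choose $\rho$ so small that $U:=[x_0-\rho,x_0+\rho]\subset X$ and $\sum_j\delta_j\le1/2$. Then $\pi_j\ge1/2$ for all $j$.

On $B_j:=[x_{-j}-r_j,x_{-j}+r_j]$ we have $|T'|\ge(1-\delta_j)t_j$. So $T$ is injective on $B_j$, and $TB_j$ contains the closed ball of radius $2(1-\delta_j)\rho/D_{j-1}$ about $x_{-j+1}$.

Starting from $g_0=\mathrm{id}$, we construct maps $g_j$ on $U$ with $g_j(x_0)=x_{-j}$ and $\lip(g_j)\le1/(\pi_jD_j)$. Given $g_{j-1}$, its image lies within distance
\[
\frac{\rho}{\pi_{j-1}D_{j-1}}=\frac{(1-\delta_j)\rho}{\pi_jD_{j-1}}\le\frac{2(1-\delta_j)\rho}{D_{j-1}}
\]
of $x_{-j+1}$. Hence $g_j:=(T|_{B_j})^{-1}\circ g_{j-1}$ is defined on $U$ and has the required properties. Finally, $\lip(g_j)\le2/D_j$ decays exponentially, so $\hat x$ is regular. \qed

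\end{document}
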